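\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\let\phi=\varphi
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eval}{\mathbf{eval}}

\title{On the definability of recognizable graph languages:\\
a proof by summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\calF$ be a finite set of operations arising in the modular
decomposition of graphs. Weil proved that, when $\calF$ is weakly
rigid, a language of $\calF$-graphs is recognizable if and only if it
is definable in counting monadic second-order logic. We give a short
direct proof, valid for every finite $\calF$.

The proof rests on one elementary fact. In a tree without unary
nodes, any labeling of the nodes by a fixed finite set can be stored
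as weights on the leaves, taken in a fixed finite abelian group, so
that the label of a node is a fixed function of the sum of the weights
below it. A formula can therefore guess the values of all the strong
modules of a graph in a finite algebra, and check them locally.
Neither transductions nor results on tree languages are needed.
\end{abstract}

To show that a recognizable set of words is definable in monadic
second-order logic, one writes a formula which guesses the run of an
automaton and checks its transitions \cite{Buchi}. For a graph, the run
takes place on a decomposition tree. In the case of the modular
decomposition, the nodes of this tree are easily defined sets of
vertices. But a run assigns a state to each of these \emph{sets},
whereas a formula can only guess a state for each \emph{vertex}.

Weil \cite{Weil}, extending work of Courcelle \cite{BCX} and Kuske
\cite{Kuske}, overcame this difficulty for the graphs generated by a
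\emph{weakly rigid} signature. He concluded that, for these graphs,
recognizability coincides with definability in counting monadic
second-order logic ($CMS$). His method is to represent the nodes of
the tree by vertices, and to rebuild the tree inside the graph by a
transduction. More recent constructions \cite{Boj,CGKKK,CK} do the
same without any rigidity assumption.

We show that the nodes need not be represented at all. Our formula
guesses a weight for each vertex, and reads the state of a set from
its total weight. Every assignment of states to the nodes can be
obtained in this way (Theorem~\ref{coding}), because of a short
computation in a group of order $3|Q|^3$, where $Q$ is the set of
states. After that, one argues as for words. The use of weights comes
from Boja\'nczyk \cite{Boj}, who employs them to select
representatives; Section~\ref{sec:known} makes the comparison precise.
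The only result that we use without proof is the classical modular
decomposition theorem.

\section{Notation and conventions}

\subsection{Graphs and laminar families}

Graphs are finite, non-empty, directed and without self-loops. We fix a
finite alphabet $A$ and write $G=(V,E,\lambda)$ for a graph with a
labeling $\lambda\colon V\to A$. The subgraph induced by $X\subseteq V$
is written $G[X]$, and $[n]=\{1,\ldots,n\}$. A graph is \emph{discrete}
if it has no edges, a \emph{clique} if it has all possible edges, and a
\emph{chain} if $E$ is a strict linear order.

Two sets \emph{overlap} if they meet and neither contains the other. A
\emph{laminar family} on a finite set $V$ is a family of non-empty
subsets of $V$, no two of which overlap, which includes $V$ and all the
singletons. Its members are called \emph{nodes}, and those with at
least two elements are \emph{inner nodes}. The \emph{children} of an
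inner node $X$ are the maximal nodes properly contained in $X$. They
partition $X$, and there are at least two of them. A \emph{transversal}
of $X$ is a subset of $X$ with exactly one element in each child.

\subsection{Logic}

Formulas of $CMS$ speak of the edge relation and of the labels. They
may quantify over vertices and over sets of vertices, and they may use
the predicates $|X|\equiv r \pmod m$, for fixed $r$ and $m$. These
predicates and the counting quantifiers of \cite{Weil} are
interdefinable. Without them, the logic is called $MS$. A language of
$A$-labeled graphs is \emph{$CMS$-definable} if it consists of the
graphs which satisfy some sentence.

If $S$ is a fixed finite set, a map $u\colon V\to S$ amounts to the
tuple of sets $(u^{-1}(s))_{s\in S}$. We therefore allow such maps as
variables, free or quantified.

\begin{Lemma}\label{sums}
Let $(S,+)$ be a finite commutative semigroup and let $s\in S$. The
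property $\sum_{x\in X}u(x)=s$, of a non-empty set $X$ and a map
$u\colon V\to S$, is expressible in $CMS$.
\end{Lemma}

\begin{proof}
The sum depends only on the numbers $n_a=|X\cap u^{-1}(a)|$, $a\in S$.
The sequences $a,2a,3a,\ldots$ are ultimately periodic, so there are
constants $t,m\ge 2$ such that the sum depends only on the numbers
$\min(n_a,t)$ and $n_a \bmod m$. These take finitely many values, each
of which can be tested in $CMS$.
\end{proof}

\section{The algebraic setting}

\subsection{The modular signature}

A \emph{module} of a graph is a non-empty set $X$ of vertices such that
each vertex outside $X$ has edges to all or none of the vertices of
$X$, and edges from all or none of them. A graph with at least two
vertices is \emph{prime} if its only modules are the singletons and the
whole vertex set.

A graph $H$ on $[n]$ defines an $n$-ary operation on labeled graphs,
taken up to isomorphism: $H\langle G_1,\ldots,G_n\rangle$ is the
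disjoint union of the $G_i$, together with all edges from $G_i$ to
$G_j$ whenever $(i,j)$ is an edge of $H$. The \emph{modular signature}
$\calF_\infty$ contains one such $H$ from each isomorphism class of
prime graphs. Its two-vertex members are the discrete graph, the clique
and the chain $1<2$, whose operations are written $\oplus$, $\otimes$
and $\bullet$. All three are associative, and the first two are
commutative.

From now on, $\calF$ is a finite subset of $\calF_\infty$. The
\emph{$\calF$-graphs} are the labeled graphs built from one-vertex
graphs by the operations of $\calF$. We identify a letter with the
one-vertex graph that it labels. A language $L$ of $\calF$-graphs is
\emph{$\calF$-recognizable} if $L=\phi^{-1}(\phi(L))$ for some morphism
$\phi$ from the algebra of $\calF$-graphs to a finite $\calF$-algebra
$Q$. We always take $\phi$ onto, so that the associative and
commutative laws above hold in $Q$.

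Let us call \emph{flat} the members of $\calF$ and, for each $n\ge2$,
the discrete graph on $[n]$ if $\oplus\in\calF$, the clique on $[n]$ if
$\otimes\in\calF$, and the chain $1<\cdots<n$ if $\bullet\in\calF$. The
operation defined by a flat graph $K$ is an operation of $\calF$ or an
iterate of one. It therefore preserves $\calF$-graphs, and it has a
counterpart $K^Q$ on $Q$ which satisfies
\begin{equation}\label{morphism}
\phi(K\langle G_1,\ldots,G_n\rangle)=K^Q(\phi(G_1),\ldots,\phi(G_n)).
\end{equation}

\subsection{Strong modules}

A module of $G$ is \emph{strong} if it overlaps no module. (Proper
strong modules are called prime modules in \cite{Weil}.) The strong
modules form a laminar family, and we call them the \emph{nodes of
$G$}. The definitions of a node, a child and a transversal translate
word for word into $MS$.

Let $X$ be an inner node with children $X_1,\ldots,X_n$, listed in any
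order, and let $T=\{t_1,\ldots,t_n\}$ be a transversal, with
$t_i\in X_i$. Since the children are disjoint modules, the edges from
$X_i$ to $X_j$ ($i\ne j$) are all present or all absent. Hence, if
$i\mapsto t_i$ is an isomorphism from $K$ onto $G[T]$, labels being
ignored, then
\begin{equation}\label{quotient}
G[X]=K\langle G[X_1],\ldots,G[X_n]\rangle .
\end{equation}

The following theorem goes back to Gallai \cite{Gallai}; for directed
graphs, see \cite{MR,EHR}.

\begin{Thm}[Modular decomposition]\label{Gallai}
If $T$ is a transversal of an inner node of a graph $G$, then $G[T]$ is
prime, discrete, a clique or a chain.
\end{Thm}

We need its standard consequence for $\calF$-graphs, whose proof we
include for completeness.

\begin{Lemma}\label{flat}
Let $X$ be an inner node of an $\calF$-graph $G$, and let $T$ be a
transversal of $X$. Then $G[X]$ is an $\calF$-graph and $G[T]$ is
isomorphic to a flat graph.
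\end{Lemma}

\begin{proof}
Fix a term over $\calF$ with value $G$. The vertex set of each subterm
is a module of $G$. Let $H\langle G[S_1],\ldots,G[S_k]\rangle$ be the
smallest subterm whose vertex set contains $X$. As $X$ is strong and
lies in no $S_i$, it is the union of at least two of the $S_i$. Their
indices form a module of the prime graph $H$, so
$X=S_1\cup\cdots\cup S_k$. Thus every node is the vertex set of a
subterm, which gives the first assertion.

It follows also that each child of $X$ lies in some $S_i$. So the sets
$T\cap S_i$ are non-empty, and
$G[T]=H\langle G[T\cap S_1],\ldots,G[T\cap S_k]\rangle$. If $G[T]$ is
prime, these sets are singletons and $G[T]$ is isomorphic to
$H\in\calF$. Otherwise, by Theorem~\ref{Gallai}, $G[T]$ is discrete, a
clique or a chain, and its induced subgraph $H$ is of the same kind.
Being prime, $H$ then has two vertices. Hence $\calF$ contains
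$\oplus$, $\otimes$ or $\bullet$ respectively, as required.
\end{proof}

\section{Recognizability and definability: earlier proofs}
\label{sec:known}

Courcelle showed that $CMS$-definability implies recognizability
\cite{BCI,BCX}. The converse was proved by Kuske for
$\calF=\{\oplus,\bullet\}$ \cite{Kuske}, and by Weil for weakly rigid
$\calF$ \cite{Weil}. This means that $\calF$ is finite, that it does
not contain both $\oplus$ and $\otimes$, and that none of its other
members is vertex-transitive. The established route to the converse has
three stages.
\begin{itemize}
\item One chooses for each node a vertex to represent it, in a
definable way, so that each vertex is used a bounded number of times.
This idea goes back to Potthoff and Thomas \cite{PT}.
\item One uses the representatives to build a transduction from graphs
to their labeled decomposition trees.
\item One shows that the trees of a recognizable language form a
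$CMS$-definable set \cite{BCI,BCX}, and pulls the formula back along
the transduction.
\end{itemize}

\paragraph{With weak rigidity.} Weil carries out the first stage with
four encodings of nodes by leaves. His hypothesis serves to tell some
children of a node from the others.

\paragraph{Without it.} The first stage is now known to be possible for
any laminar family. Boja\'nczyk \cite[Appendix B]{Boj} chooses a left
and a right child at each inner node, describes these choices by two
assignments of weights modulo $3$ to the vertices, and uses the chosen
children to locate a representative. Campbell, Guillon, Kant\'e, Kim
and K\"ohler \cite{CGKKK} need only parity, and they derive a
transduction for the modular decomposition. Campbell and K\"ohler
\cite{CK} avoid counting altogether. Combined with the third stage,
these results already remove the hypothesis of weak rigidity, so we
claim no novelty for that extension. The theorems of Kalampakas on
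rank-width two \cite{Kal} and of Siebertz on bounded clique-width
\cite{Sie} go much further, and they use these transductions as
ingredients.

\medskip

The closest precursor of our argument is \cite[Claim B.5]{Boj}. From it
we take the idea of reading information about a node from the total
weight of its vertices, and the use of the modulus $3$. There, the
weights mark chosen children, as a preparation for the three stages.
Our contribution is to observe that, in a suitable group, a single
assignment of weights can carry an \emph{arbitrary} labeling of the
nodes, and hence the run itself. The three stages are then replaced by
one explicit sentence.

\section{Weights and $CMS$-definability}

The following statement contains the main theorem of \cite{Weil}, which
is the case where $\calF$ is weakly rigid.

\begin{Thm}\label{main}
Let $\calF$ be a finite subset of $\calF_\infty$. A language $L$ of
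$A$-labeled $\calF$-graphs is $\calF$-recognizable if and only if it is
$CMS$-definable.
\end{Thm}

\subsection{Proof of Theorem~\ref{main}}

If $w$ is a map from $V$ to an abelian group, we write
$w(X)=\sum_{x\in X}w(x)$. The key is the following result, which is
proved in Section~\ref{sec:coding}.

\begin{Thm}\label{coding}
For every finite non-empty set $Q$, there are a finite abelian group
$\Gamma$ and a map $d\colon\Gamma\to Q$ with the following property.
For every laminar family $\calN$ on a finite set $V$ and every map
$f\colon\calN\to Q$, there is a map $w\colon V\to\Gamma$ such that
\[ d(w(X))=f(X)\qquad\text{for all } X\in\calN. \]
\end{Thm}

\subsubsection{From recognizability to definability}

Let $\phi$ be a morphism onto a finite $\calF$-algebra $Q$ such that
$L=\phi^{-1}(\phi(L))$. Let $\Gamma$ and $d$ be given by
Theorem~\ref{coding} for the set $Q$.

For $q\in Q$, $T\subseteq V$ and $u\colon V\to Q$, let $\eval_q(T,u)$
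be the following property: there are a flat graph $K$ and an
isomorphism $i\mapsto t_i$ from $K$ onto $G[T]$ such that
$K^Q(u(t_1),\ldots,u(t_n))=q$. It is expressed in $CMS$ by a
disjunction over the kinds of flat graphs.
\begin{itemize}
\item For each of the finitely many $K\in\calF$, it suffices to
quantify over $t_1,\ldots,t_n$.
\item For discrete graphs, we say that $|T|\ge2$, that $G[T]$ is
discrete and that $\bigoplus_{t\in T}u(t)=q$, using Lemma~\ref{sums} in
$(Q,\oplus)$. Cliques are treated likewise, in $(Q,\otimes)$.
\item For chains, we say that $|T|\ge2$ and that $G[T]$ is a chain, and
we guess the partial products as for words. That is, we ask for a map
$r\colon V\to Q$ which agrees with $u$ at the first element of $T$,
satisfies $r(t')=r(t)\bullet u(t')$ whenever $t'$ is the successor of
$t$ in $T$, and takes the value $q$ at the last element of $T$.
\end{itemize}

Now let $\Phi$ state that \emph{there exists $w\colon V\to\Gamma$ such
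that:}
\begin{itemize}
\item[(a)] $d(w(x))=\phi(\lambda(x))$ for every vertex $x$;
\item[(b)] for every inner node $X$, there are a transversal $T$ of $X$
and a map $u\colon V\to Q$ such that $u(t)=d(w(Y))$ whenever $Y$ is a
child of $X$ and $t\in T\cap Y$, and such that $\eval_q(T,u)$ holds for
$q=d(w(X))$;
\item[(c)] $d(w(V))\in\phi(L)$.
\end{itemize}
By Lemma~\ref{sums}, applied in $\Gamma$, each condition $d(w(X))=q$ is
expressible in $CMS$. Since $Q$ is finite, $\Phi$ is a $CMS$-sentence.
We check that it defines $L$.

Suppose that a labeled graph $G$ satisfies $\Phi$, with witness $w$. We
show by induction on $|X|$ that, for every node $X$, the graph $G[X]$
is an $\calF$-graph and $\phi(G[X])=d(w(X))$. For singletons, this is
(a). For an inner node $X$, take $T$, $u$, $K$ and $t_1,\ldots,t_n$ as
provided by (b), and let $X_i$ be the child containing $t_i$. By
\eqref{quotient} and the induction hypothesis, $G[X]$ is an
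$\calF$-graph and $\phi(G[X_i])=d(w(X_i))=u(t_i)$. So \eqref{morphism}
gives
\[ \phi(G[X])=K^Q(u(t_1),\ldots,u(t_n))=d(w(X)). \]
Taking $X=V$ and using (c), we find that $G\in L$.

Conversely, let $G\in L$. By Lemma~\ref{flat}, $\phi(G[X])$ is defined
for every node $X$. By Theorem~\ref{coding}, there is a map $w$ such
that $d(w(X))=\phi(G[X])$ for every node $X$. Then (a) and (c) hold. As
for (b), take any transversal $T$ of $X$. By Lemma~\ref{flat}, there is
an isomorphism $i\mapsto t_i$ from a flat graph $K$ onto $G[T]$. Let
$u(t_i)=\phi(G[X_i])$, where $X_i$ is the child containing $t_i$, and
define $u$ arbitrarily outside $T$. By \eqref{morphism} and
\eqref{quotient}, $K^Q(u(t_1),\ldots,u(t_n))=\phi(G[X])=d(w(X))$. Thus
$G$ satisfies $\Phi$.

\subsubsection{From definability to recognizability}

This is the usual composition argument \cite{FV,BCI}, which we recall.
Take a sentence which holds in an $\calF$-graph exactly when that graph
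is in $L$. Replacing vertices by singletons, we write it in prenex form
with set variables $X_1,\ldots,X_k$ only, quantified in this order. Its
atoms can be taken of the following forms: $X\subseteq Y$;
$X=\emptyset$; all of $X$ is labeled $a$; $|X|\equiv r\pmod m$, for one
fixed $m$ and $0\le r<m$; and some edge goes from $X$ to $Y$.

For a tuple $\vec X$ of $j\le k$ subsets of $V$, define the
\emph{type} $\tau(G,\vec X)$ by downward induction on $j$. If $j=k$, it
is the set of all true atoms in these variables. If $j<k$, it is
$\{\tau(G,\vec X,Y)\mid Y\subseteq V\}$. There are finitely many types,
and $\tau(G)$ determines whether $G$ satisfies the sentence.

Let $G=H\langle G_1,\ldots,G_n\rangle$, where $G_i$ has vertex set
$V_i$. We claim that $\tau(G,\vec X)$ is determined by $H$ and the
types $\tau(G_i,\vec X\cap V_i)$. Suppose that $j=k$. An atom of one of
the first three forms holds in $G$ if and only if it holds in each
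$G_i$, and residues modulo $m$ add up. An edge goes from $X$ to $Y$ if
and only if this happens inside some $G_i$, or $X\cap V_i$ and
$Y\cap V_{i'}$ are both non-empty for some edge $(i,i')$ of $H$. The
claim passes from $j+1$ to $j$, since choosing $Y\subseteq V$ amounts
to choosing the sets $Y\cap V_i$ independently.

For $j=0$, we find that having the same type is a congruence of finite
index on the algebra of $\calF$-graphs. As $L$ is a union of its
classes, $L$ is $\calF$-recognizable. \qed

\subsection{Proof of Theorem~\ref{coding}}\label{sec:coding}

Identify the set $Q$ with a cyclic group, in any way, and let
\[ \Gamma=\Z/3\Z\times Q^3,\qquad d(i;a_0,a_1,a_2)=a_i. \]
Thus an element of $\Gamma$ consists of a pointer and three registers,
and $d$ reads the register pointed at. The map $d$ is onto, and it has
the following property.
\begin{itemize}
\item[$(*)$] \emph{For all $\gamma\in\Gamma$ and $p,q\in Q$, we can
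write $\gamma=\alpha+\beta$ with $d(\alpha)=p$ and $d(\beta)=q$.}
\end{itemize}
Indeed, let $\gamma=(k;c_0,c_1,c_2)$, and put $i=1-k$ and $j=2-k$ in
$\Z/3\Z$. Then $i\ne j$ and $i+j=k$. Since $i\neq j$, we can choose
$\alpha=(i;a_0,a_1,a_2)$ with $a_i=p$ and $a_j=c_j-q$. Then
$d(\alpha)=p$. Moreover $\beta=\gamma-\alpha$ has pointer $j$, so that
$d(\beta)=c_j-a_j=q$.

Now let $\calN$ and $f$ be given. Going down from the root, we assign
to each node $X$ an element $\gamma_X\in d^{-1}(f(X))$. Start with any
$\gamma_V\in d^{-1}(f(V))$. Suppose that $\gamma_X$ has been chosen and
that $X$ has children $X_1,\ldots,X_n$, where $n\ge2$. For $h\ge3$,
choose any $\gamma_{X_h}\in d^{-1}(f(X_h))$. Then apply $(*)$ to
$\gamma_X-\sum_{h\ge3}\gamma_{X_h}$, with $p=f(X_1)$ and $q=f(X_2)$, to
obtain $\gamma_{X_1}$ and $\gamma_{X_2}$. In this way,
\[ \gamma_X=\gamma_{X_1}+\cdots+\gamma_{X_n}. \]
Finally, let $w(x)=\gamma_{\{x\}}$. By induction on $|X|$, we have
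$w(X)=\gamma_X$ for every node $X$, and hence $d(w(X))=f(X)$. \qed

\begin{Remark}
The construction of $w$ gives a special role to two children of each
inner node, but $d$ decodes the labels without knowing which two. So
the formula never has to tell the children of a node apart, and this is
why weak rigidity plays no part. In particular, cographs
($\calF=\{\oplus,\otimes\}$) require no more work than series-parallel
posets.
\end{Remark}

\subsection*{Conclusions}

Theorem~\ref{coding} makes no reference to graphs. Together with
Lemma~\ref{sums}, it shows that $CMS$ can quantify over the labelings,
by a fixed finite set, of any definable laminar family. Weil's theorem
follows by applying this to the strong modules.

The transductions of \cite{Weil} and \cite{CK} give information that
our argument does not: they produce the decomposition tree in $MS$,
whereas we use counting already to read the state of a node. For
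Theorem~\ref{main} this costs nothing, since counting is unavoidable
even when $\calF=\{\oplus\}$ \cite{BCI}.

\end{document}
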